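# Exact Condition for the Convergence of the Julia Set of Coupled Generalized Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ generalized logistic maps coupled by an arbitrary invertible matrix. The Julia set is proved to converge uniformly in the integrable limit if and only if a joint spectral radius is less than one. For two units this shows that the sufficient condition of Yoshida and Saito is necessary, and that the exact rate is $|\epsilon|$. The measure of maximal entropy converges for every coupling, and we determine in which Wasserstein distances it does so. For two coupled units the limit set has positive Hausdorff dimension, which we compute for almost all real parameters.

## 1. Introduction

A rational map of degree two has a Julia set on which it is chaotic, while a Möbius map can be solved explicitly. The generalized logistic map (GLM) joins these two situations through a parameter $\epsilon$. It therefore allows one to follow a Julia set as the system becomes integrable.

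For a single GLM the Julia set collapses uniformly onto a countable orbit [2,3]. Yoshida and Saito [1] proved uniform convergence for two symmetrically coupled units, with error $O(|\epsilon|^{1/2})$, under a restriction on the coupling strength. They described the restriction as only sufficient, and studied the dimension of the set numerically.

Later work on the integrable limit [4,5,6] follows periodic points and pre-poles towards the points of indeterminacy. In one variable, DeMarco [7] and DeMarco–Faber [8] showed that measures of maximal entropy of degenerating maps have atomic limits. Favre [9] treated degenerating holomorphic endomorphisms of $\mathbb P^N$, a class which excludes the coupled GLM. To our knowledge [1] has remained the best result on the coupled system.

The purpose of this paper is to find the exact condition for convergence, for any number of units and any invertible coupling. The answer is given by the $p$-radii $r_p$ of an explicit family of matrices. Uniform convergence is equivalent to $r_\infty<1$. Convergence of the measure of maximal entropy in the Wasserstein distance $W_p$ is equivalent to $r_p<1$, which always holds for small $p$. The main new step is necessity. We obtain it from a plurisubharmonic function which transfers a bound on the Julia set to the linear dynamics at infinity.

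In §2 we describe the inverse of one GLM, and in §3 the coupled system and its Julia set. The main theorems are in §4. There we also show, for two units, that beyond the critical coupling convergence can fail even near the origin, and we compute the limiting dimension. §5 contains discussions, and the Appendix proves an algebraic lemma.

## 2. Single generalized logistic map

### 2.1 General feature of the map

The GLM is

$$F(z)=e^{i\theta}\frac{z(z+\lambda)}{1+\lambda'z},\qquad \epsilon=\lambda\lambda'-1,\qquad \kappa=1+\epsilon,$$

where $\theta$ is real and $\lambda\lambda'\ne0$. We take the integrable limit with $\lambda$ and $\theta$ fixed, as in Fig. 1 of [1]. The parameter $\epsilon$ is complex unless stated otherwise.

In the coordinate $u=-z/\lambda$ the map is $\lambda e^{i\theta}q_\epsilon(u)$, where $q_\epsilon(u)=u(1-u)/(1-\kappa u)$. For $\epsilon\neq0$ the equation $q_\epsilon(u)=v$ is equivalent to

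$$(u-1)(u-v)=\epsilon uv. \tag{1}$$

### 2.2 Inverse map near the integrable limit

The following is a form of the estimate in [1,3].

**Lemma 1.** *The roots of (1) can be labelled, measurably in $v\in\mathbb C$, as*

$$A_\epsilon(v)=\kappa v+E,\qquad B_\epsilon(v)=1-E,\qquad |E|\le R_\epsilon:=\frac{|\epsilon|+|\epsilon|^{1/2}}{|\kappa|}.$$

*Proof.* The polynomial $u^2-(1+\kappa v)u+v$ takes the value $-\epsilon/\kappa^2$ at $u=1/\kappa$. Hence the root nearer to $1/\kappa$ is within $|\epsilon|^{1/2}/|\kappa|$ of it. Call this root $B_\epsilon(v)$, breaking ties by a Borel rule. The two roots add up to $1+\kappa v$. ∎

If $v$ stays in a compact subset of $\mathbb C\setminus\{1\}$ and $\epsilon$ is small, the roots are simple and holomorphic in $(v,\epsilon)$. Then

$$A_\epsilon(v)=v+O(\epsilon),\qquad B_\epsilon(v)=1+\frac{\epsilon v}{1-v}+O(\epsilon^2), \tag{2}$$

and these expansions may be differentiated in $v$. Also $A_\epsilon(0)=0$ and $B_\epsilon(0)=1$ for small $\epsilon$.

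## 3. Interference of $N$ GLM's

### 3.1 Fundamental feature of the mapping

Consider $z^{(j)}_{l+1}=\sum_k G_{jk}F(z_l^{(k)})$ with a fixed $G\in GL_N(\mathbb C)$. In the coordinate $u$ this is

$$\Phi_\epsilon(u)=L^{-1}\big(q_\epsilon(u_1),\dots,q_\epsilon(u_N)\big),\qquad L=(\lambda e^{i\theta}G)^{-1}.$$

For $\epsilon\ne0$ it is a finite map of degree $2^N$ from $U=(\mathbb C\setminus\{1/\kappa\})^N$ onto $\mathbb C^N$. It fixes the origin, with derivative $L^{-1}$.

We use the norm $|w|=\max_i|w_i|$ and its operator norm, and write $\mathbf 1=(1,\dots,1)$. For $S\subset\{1,\dots,N\}$ let $P_S$ be the projection onto the coordinates in $S$. The inverse branch $M_S^\epsilon$ applies $A_\epsilon$ to $(Lw)_i$ for $i\in S$, and $B_\epsilon$ for $i\notin S$. At $\epsilon=0$ it is the affine map

$$M_S^0(w)=P_SLw+(I-P_S)\mathbf 1 .$$

For a word $\omega=(S_1,\dots,S_n)$ put

$$M_\omega^\epsilon=M^\epsilon_{S_1}\circ\dots\circ M^\epsilon_{S_n},\qquad \Pi_k=P_{S_1}L\cdots P_{S_k}L,\qquad \Pi_0=I.$$

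Lemma 1 gives

$$M^\epsilon_\omega(w)=\kappa^n\Pi_nw+\sum_{k=0}^{n-1}\kappa^k\Pi_k\big((I-P_{S_{k+1}})\mathbf 1+E_k\big),\qquad |E_k|\le R_\epsilon. \tag{3}$$

Let $S_1,S_2,\dots$ be independent and uniformly distributed, and let $\langle\cdot\rangle$ denote expectation. The $p$-radius and the joint spectral radius [13] of the family $\{P_SL\}$ are

$$r_p=\lim_{n\to\infty}\big\langle\|\Pi_n\|^p\big\rangle^{1/(pn)},\qquad r_\infty=\lim_{n\to\infty}\max_\omega\|\Pi_n\|^{1/n}.$$

By submultiplicativity the limits exist and equal the infima. By Hölder's inequality $r_p$ is nondecreasing and $p\log r_p$ is convex. Moreover

$$0<2^{-N/p}r_\infty\le r_p\le r_\infty,\qquad r_p\le(1-2^{-N})^{1/p}\|L\|,$$

the last because $P_\emptyset=0$. Hence

$$p\mapsto r_p\ \text{ is continuous on }(0,\infty],\qquad \lim_{p\to0}r_p=0. \tag{4}$$

### 3.2 Definition of the Julia set

In [1] the Julia set is the closure of the backward orbit

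$$O_\epsilon=\{M_\omega^\epsilon(0):\omega\text{ a word}\},$$

the origin being assumed repelling. To cover all couplings we use the following results. Let $f$ be a dominant rational map of $\mathbb P^N$ whose topological degree $d_t$ exceeds its dynamical degree $d_{N-1}$.

- **(F1)** [10] There is a probability measure $\mu$ with $f^*\mu=d_t\mu$ for which every quasi-plurisubharmonic function is integrable. It is the unique measure of maximal entropy.
- **(F2)** [11, Theorems 1.1, 1.2] Repelling periodic points are equidistributed with respect to $\mu$. There is a proper analytic set $\mathcal E$ such that $d_t^{-n}(f^n)^*\delta_a\to\mu$ for every $a$ outside $\mathcal E$ and outside the forward orbits of the two indeterminacy sets of $f$.

These apply to $\Phi_\epsilon$ for $\epsilon\ne0$. For a polynomial $h$, put $h_n(w)=\prod_\omega h(M_\omega^\epsilon w)$, the product being over words of length $n$. This is an entire function, since it is symmetric in the fibre of a finite map. As $M^\epsilon_\emptyset$ is bounded and the other branches grow at most linearly, $h_1$ is a polynomial of degree at most $(2^N-1)\deg h$. By induction

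$$\deg h_n\le(2^N-1)^n\deg h. \tag{5}$$

For generic affine $h$, $\deg h_n$ counts the intersections of $\{h=0\}$ with the $n$th preimage of a generic line. Thus $d_{N-1}\le2^N-1<d_t$. Since $\Phi_\epsilon:U\to\mathbb C^N$ is holomorphic and proper, the forward orbits in (F2) do not meet $U$.

Let $\mu_\epsilon$ be the measure in (F1). It is carried by $\mathbb C^N$ and satisfies

$$\mu_\epsilon=2^{-N}\sum_S(M_S^\epsilon)_*\mu_\epsilon. \tag{6}$$

We define the **Julia set** $J_\epsilon$ as its support in $\mathbb C^N$. Because $\Phi_\epsilon$ is open, (6) gives $M_S^\epsilon(J_\epsilon)\subset J_\epsilon$ for every $S$.

**Lemma 2.** *For $\epsilon\ne0$ the set $O_\epsilon$ is Zariski dense. Hence it contains a point whose preimages equidistribute to $\mu_\epsilon$, and $J_\epsilon\subset\overline{O_\epsilon}$.*

The proof is in the Appendix. Theorem 2 will show that $J_\epsilon=\overline{O_\epsilon}$ for small $\epsilon$ whenever there is uniform convergence. So the two definitions agree in the setting of [1].

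### 3.3 The coupled system at $\epsilon=0$

Let $\tau$ be the first index with $S_\tau=\emptyset$. It is almost surely finite, and $\Pi_k=0$ for $k\ge\tau$. Define $\mu_0$ as the law of

$$X^0=M^0_{(S_1,\dots,S_\tau)}(0),$$

and $J_0$ as its support. The measure $\mu_0$ is purely atomic, with atoms at the points $M_\omega^0(\mathbf 1)$.

For any $w$ we have $M^0_{(S_1,\dots,S_n)}(w)=X^0$ once $n\ge\tau$. So the law of this point tends to $\mu_0$.

If $r_\infty<1$, then $L^n\mathbf 1\to0$. Since $\mathbf 1=M^0_\emptyset(0)$, it follows that $J_0=\overline{O_0}$. This is the limit set of [1], and it is compact by (3).

## 4. Julia set of coupled GLM

### 4.1 Transition to the integrable limit

#### 4.1.1 Boundedness

For $p=\infty$, "finite $p$th moment" will mean bounded support.

**Theorem 1.** *Let $\epsilon\ne0,-1$ and $0<p\le\infty$. The $p$th moment of $\mu_\epsilon$ is finite if $|\kappa|r_p<1$, and infinite if $|\kappa|r_p>1$. In particular $J_\epsilon$ and $O_\epsilon$ are bounded if $|\kappa|r_\infty<1$, and unbounded if $|\kappa|r_\infty>1$.*

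The threshold is analogous to Kesten's for random affine recursions [14]. Step 1 uses the backward iteration familiar from iterated random functions [15].

*Proof.*

**1.** Let $Y$ have law $\mu_\epsilon$ and be independent of the $S_k$. Put

$$X^\epsilon=M^\epsilon_{(S_1,\dots,S_\tau)}(Y).$$

By (6), $M^\epsilon_{(S_1,\dots,S_n)}(Y)$ has law $\mu_\epsilon$. Given $\tau=k\le n$, the point $M^\epsilon_{(S_{k+1},\dots,S_n)}(Y)$ has law $\mu_\epsilon$ and is independent of $S_1,\dots,S_k$. So $X^\epsilon$ and $M^\epsilon_{(S_1,\dots,S_n)}(Y)$ have the same law on $\{\tau\le n\}$. Letting $n\to\infty$ shows that $X^\epsilon$ has law $\mu_\epsilon$.

**2.** By (3),

$$|X^\epsilon|\le(1+R_\epsilon)\sum_{k\ge0}|\kappa|^k\|\Pi_k\|.$$

For every $\varrho>r_p$, the $L^p$ norm of $\|\Pi_k\|$ is $O(\varrho^k)$. So the $p$th moment is finite when $|\kappa|r_p<1$. Here we use Minkowski's inequality for $p\ge1$, and subadditivity of $x^p$ for $p<1$.

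The same estimate bounds $O_\epsilon$ when $|\kappa|r_\infty<1$. It also shows that $\mu_0$ has a finite $p$th moment when $r_p<1$.

**3.** There is a constant $C_\epsilon$ such that every plurisubharmonic $\psi\not\equiv-\infty$ on $\mathbb C^N$ with $\psi\le\log(1+|w|)+O(1)$ satisfies

$$\psi(w)\le\int\psi\,d\mu_\epsilon+\log(1+|w|)+C_\epsilon. \tag{7}$$

This is a compactness inequality of Guedj and Zeriahi [12], whose argument we recall. The function $\varphi=\psi-\frac12\log(1+\sum|w_i|^2)$ extends to a function on $\mathbb P^N$ which is plurisubharmonic relative to the Fubini–Study form. It suffices to bound $\sup\varphi-\int\varphi\,d\mu_\epsilon$ over all such functions.

If there were no bound, we could find $\varphi_j$ with $\sup\varphi_j=0$ and $\int\varphi_j\,d\mu_\epsilon\le-2^j$. These functions are bounded in $L^1(\mathbb P^N)$. So $\sum2^{-j}\varphi_j$ would be quasi-plurisubharmonic and not $\mu_\epsilon$-integrable, contrary to (F1).

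**4.** Suppose that $p<\infty$ and $m_p=\int|u|^p\,d\mu_\epsilon<\infty$. Put

$$\psi_n(w)=\frac1p\log\big\langle|M^\epsilon_{(S_1,\dots,S_n)}(w)|^p\big\rangle .$$

This depends only on the fibre $\Phi_\epsilon^{-n}(w)$, so it is continuous with values in $[-\infty,\infty)$. Off the critical values the fibre is given locally by holomorphic maps, so $\psi_n$ is plurisubharmonic there, and hence everywhere. By (3) it has the growth required in (7).

Jensen's inequality and (6) give $\int\psi_n\,d\mu_\epsilon\le p^{-1}\log m_p$. Therefore

$$\big\langle|M^\epsilon_{(S_1,\dots,S_n)}(w)|^p\big\rangle^{1/p}\le C(1+|w|),$$

with $C$ independent of $n$ and $w$.

**5.** Replace $w$ by $tw$, divide by $t$, and let $t\to\infty$ with $n$ fixed. By (3),

$$|\kappa|^n\big\langle|\Pi_nw|^p\big\rangle^{1/p}\le C|w|.$$

Taking for $w$ the coordinate vectors shows that $|\kappa|^n\langle\|\Pi_n\|^p\rangle^{1/p}$ is bounded in $n$. Thus $|\kappa|r_p\le1$.

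If $J_\epsilon$ is bounded, this holds for all finite $p$, and (4) gives $|\kappa|r_\infty\le1$. The remaining assertion on $O_\epsilon$ follows from Lemma 2. ∎

#### 4.1.2 Convergence and its rate

Uniform convergence means that

$$\Delta(\epsilon)=\sup_\omega\big|M_\omega^\epsilon(0)-M_\omega^0(0)\big|$$

tends to zero, the supremum being over words of all lengths. We write $d_H$ for the Hausdorff distance. For $0<p\le\infty$, $W_p(\mu,\nu)$ is the infimum of the $L^p$ norm of $|X-X'|$ over pairs $(X,X')$ with laws $\mu$ and $\nu$.

When $r_\infty<1$, call $L$ *resonant* if $(Lw)_i=1$ for some $w\in J_0$ and some $i$.

**Theorem 2.** *Let $N\ge1$, $G\in GL_N(\mathbb C)$ and $0<p\le\infty$.*

*(a) If $r_p<1$, then $W_p(\mu_\epsilon,\mu_0)=O(|\epsilon|^{1/2})$. If $r_p\ge1$, then $W_p(\mu_\epsilon,\mu_0)=\infty$ whenever $|1+\epsilon|>1$. In particular $\mu_\epsilon\to\mu_0$ weakly for every coupling.*

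*(b) $\Delta(\epsilon)\to0$ if and only if $r_\infty<1$. If $r_\infty\ge1$, then $\Delta(\epsilon)=\infty$ whenever $|1+\epsilon|>1$.*

*(c) Let $r_\infty<1$. Then $J_\epsilon=\overline{O_\epsilon}$ for small $\epsilon$. If $L$ is resonant, $\Delta(\epsilon)\asymp|\epsilon|^{1/2}$. Otherwise $\Delta(\epsilon)\asymp d_H(J_\epsilon,J_0)\asymp|\epsilon|$.*

*Proof.*

**1.** By (3), both $|X^\epsilon-X^0|$ and $|M_\omega^\epsilon(0)-M_\omega^0(0)|$ are at most

$$\sum_{k\ge0}\big(|\kappa^k-1|+|\kappa|^kR_\epsilon\big)\|\Pi_k\|. \tag{8}$$

We have $|\kappa^k-1|\le k|\epsilon|(1+|\epsilon|)^k$. If $r_p<1$, summing as in Step 2 above shows that (8) has $L^p$ norm $O(|\epsilon|^{1/2})$. This proves the first assertion of (a). For $p=\infty$ it also gives $\Delta(\epsilon)=O(|\epsilon|^{1/2})$. By (4), $r_p<1$ for small $p$, which gives weak convergence.

**2.** Let $r_p\ge1$ and $|\kappa|>1$. By (4) there is $q<p$ with $1/|\kappa|<r_q<1$. Then $\mu_0$ has a finite $q$th moment, while by Theorem 1 $\mu_\epsilon$ does not. Hence $W_p\ge W_q=\infty$.

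**3.** Choose $a=M^\epsilon_{\omega_0}(0)$ as in Lemma 2, and put $a^0=M^0_{\omega_0}(0)$. For a uniformly distributed word $\omega$ of length $n$, the points $M_\omega^\epsilon(a)$ and $M_\omega^0(a^0)$ are at distance at most $\Delta(\epsilon)$. Their laws tend to $\mu_\epsilon$ and $\mu_0$. A weak limit of the joint laws gives

$$W_\infty(\mu_\epsilon,\mu_0)\le\Delta(\epsilon).$$

Together with Steps 1 and 2 this proves (b).

**4.** Let $r_\infty<1$. Then $L$ is a contraction in some norm. By (2) there is a ball about $0$ in this norm on which $M^\epsilon_{\{1,\dots,N\}}$ is a contraction fixing $0$, for all small $\epsilon$.

Since $0\in J_0$, weak convergence shows that $J_\epsilon$ meets this ball. As $J_\epsilon$ is closed and backward invariant, it contains $0$, and hence $\overline{O_\epsilon}$. Lemma 2 gives equality. In particular $d_H(J_\epsilon,J_0)\le\Delta(\epsilon)$.

**5.** For the rates we use (1) in the form

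$$|B_\epsilon(v)-1|\,|B_\epsilon(v)-v|=|\epsilon|\,|v|\,|B_\epsilon(v)|. \tag{9}$$

Suppose that $L$ is resonant. By Step 1 there are $w\in O_\epsilon$ and $i$ with $v=(Lw)_i=1+O(|\epsilon|^{1/2})$. Then $|B_\epsilon(v)-v|=O(|\epsilon|^{1/2})$. So (9) gives $|M^\epsilon_\emptyset(w)-\mathbf 1|\ge\text{const}\,|\epsilon|^{1/2}$. Since $M^0_\emptyset\equiv\mathbf 1$, this bounds $\Delta(\epsilon)$ from below.

Suppose that $L$ is not resonant. By Step 1, the numbers $(Lw)_i$ with $w\in O_\epsilon$ stay in a fixed compact subset of $\mathbb C\setminus\{1\}$. By (2) we may then replace $R_\epsilon$ in (8) by $O(\epsilon)$, so $\Delta(\epsilon)=O(\epsilon)$.

For the lower bound, every point of $O_0\setminus\{\mathbf 1\}$ has a coordinate of the form $(Lw)_i$ with $w\in O_0$. Hence $\mathbf 1$ is isolated in $J_0$. The point $M_\emptyset^\epsilon(\mathbf 1)$ belongs to $O_\epsilon$. By (2) and $L\mathbf 1\ne0$, its distance from $\mathbf 1$ is of exact order $|\epsilon|$. Thus $d_H(J_\epsilon,J_0)\ge\text{const}\,|\epsilon|$. ∎

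We add four remarks.

1. If $G$ is normal, then $\|P_SL\|_2\le\|L\|_2$ shows that $r_\infty$ is the spectral radius of $L$. Uniform convergence is then equivalent to the origin being repelling. This covers real symmetric networks and translation-invariant periodic lattices.
2. In general a repelling origin is not enough. Take $G=\begin{pmatrix}0&1\\-1&2\end{pmatrix}$ and $1<|\lambda|<2$. The origin is repelling, but $r_\infty\ge|L_{11}|=2/|\lambda|>1$.
3. Resonance does occur. For $L=\begin{pmatrix}0&1\\1/4&0\end{pmatrix}$ we have $r_\infty=1/2$ and $(L\mathbf 1)_1=1$.
4. The affine maps used for comparison in [1] contain $\kappa L$ in place of $L$. When $r_\infty<1$ this moves all points by $O(\epsilon)$. For $N=1$, the weak convergence in (a) is a case of DeMarco's theorem [7].

### 4.2 Dependence on the coupling strength

We now take the two-unit model of [1]:

$$G=\begin{pmatrix}1-g&g\\ g&1-g\end{pmatrix},\qquad g<\tfrac12,\qquad c=1-2g>0 .$$

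The eigenvalues of $L$ are $\alpha=(\lambda e^{i\theta})^{-1}$ on $(1,1)$ and $\beta=\alpha/c$ on $(1,-1)$. Thus

$$L^n=\begin{pmatrix}a_n&b_n\\ b_n&a_n\end{pmatrix},\qquad a_n=\frac{\alpha^n+\beta^n}2,\qquad b_n=\frac{\alpha^n-\beta^n}2 .$$

Put $r=\max(|\alpha|,|\beta|)$. Since $c>0$, we have $|a_n|+|b_n|=r^n$. Hence $\|L\|=r=r_\infty$. For $x,t>0$ define

$$D(x,t)=\sum_{n\ge1}x^n\big(|a_n|^t+|b_n|^t\big).$$

**Theorem 3.** *For the two-unit model the following hold.*

*(a) The Julia set is bounded if $|\lambda'|<\min(1,1-2g)$, and unbounded if $|\lambda'|>\min(1,1-2g)$.*

*(b) Uniform convergence holds if and only if $|\lambda|\min(1,1-2g)>1$. In that case $d_H(J_\epsilon,J_0)\asymp\Delta(\epsilon)\asymp|\epsilon|$.*

*(c) For $p<\infty$, $W_p(\mu_\epsilon,\mu_0)\to0$ if and only if $D(\frac14,p)<1$. For $p=1$ this means $r<2$.*

*(d) Let $|\lambda|>1$ and $\frac12(1-|\lambda|^{-1})<g<\frac12$. For every complex $\zeta$ with $0<|\zeta|<1-|\alpha|$, there are $\epsilon_n\to0$ and points of $J_{\epsilon_n}$ converging to $(\zeta,-\zeta)$. If $\alpha$ is real, then $J_0\subset\mathbb R^2$, so $J_\epsilon$ fails to converge to $J_0$ in every neighbourhood of the origin.*

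*Proof.*

**1.** Part (a) is Theorem 1, since $|\kappa|r=|\lambda'|/\min(1,c)$. If $r<1$, the set $J_0$ lies in the closed unit bidisc, where $|Lw|\le r<1$. There is thus no resonance, and (b) follows from Theorem 2.

**2.** We claim that

$$\sum_\omega x^{|\omega|}\|\Pi_\omega\|^t<\infty\iff D(x,t)<1, \tag{10}$$

where $\Pi_\omega$ is the full product belonging to $\omega$.

Words containing $\emptyset$ contribute nothing. Those using only $\{1,2\}$ contribute $H=\sum_{n\ge0}(xr^t)^n$. Every other word gives a product

$$L^{n_0}P_{\{j_1\}}L^{n_1}\cdots P_{\{j_k\}}L^{n_k},\qquad n_0\ge0,\quad n_1,\dots,n_k\ge1,$$

and has length $n_0+\dots+n_k$. The norm of this product is

$$\max(|a_{n_0}|,|b_{n_0}|)\cdot\prod_{i=1}^{k-1}\big|(L^{n_i})_{j_ij_{i+1}}\big|\cdot r^{n_k}.$$

The first factor lies between $r^{n_0}/2$ and $r^{n_0}$. So the sum in (10) is comparable to $H+H(H-1)\sum_{k\ge0}D^k$. Since $D<1$ implies $H<\infty$, (10) follows.

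Now $r_p<1$ is equivalent to $\sum_n\langle\|\Pi_n\|^p\rangle<\infty$. Taking $x=1/4$ proves (c).

**3.** In (d) we have $|\alpha|<1<|\beta|$, and so $a_1b_1\ne0$. The points $w=(\alpha^k,1)$, $k\ge1$, belong to $J_0$. Choose $k$ so that neither coordinate of $v=Lw$ equals $1$. Since $v_1-v_2=\beta(\alpha^k-1)\ne0$,

$$\gamma=\frac{v_1-v_2}{2(1-v_1)(1-v_2)}\ne0 .$$

By weak convergence there are $w_\epsilon\in J_\epsilon$ tending to $w$. Write

$$(M^\epsilon_{\{1,2\}})^jM^\epsilon_\emptyset(w_\epsilon)=(m_j+\xi_j,\ m_j-\xi_j)\in J_\epsilon .$$

By (2), $m_0=1+O(\epsilon)$ and $\xi_0=(\gamma+o(1))\epsilon$.

**4.** Fix $\varrho$ with $|\alpha|+|\zeta|<\varrho<1$. As long as $|\alpha m_j|+|\beta\xi_j|\le\varrho$, the expansion (2) and its derivative give

$$m_{j+1}=\alpha m_j+O(\epsilon),\qquad \xi_{j+1}=\beta\xi_j\,(1+O(\epsilon)).$$

Take $\epsilon=\epsilon_n=\zeta/(\gamma\beta^n)$, so that $n\epsilon_n\to0$. For large $n$, induction gives

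$$m_j=\alpha^j+O(\epsilon_n),\qquad \xi_j=\zeta\beta^{j-n}(1+o(1)),$$

uniformly for $j\le n$. These estimates keep the required inequality true for $j<n$. Thus $(m_n,\xi_n)\to(0,\zeta)$. ∎

The mechanism in (d) resembles parabolic implosion [16]. A displacement of order $\epsilon$ is magnified during a long passage near a fixed point.

For $\lambda=4$ and $\lambda'=-0.3$, several values of $g$ are associated in [1] with the spreading of the Julia set to infinity, among them $0.226$, $0.269$ and $0.35$. By (a), the transition is exactly at $g=0.35$.

### 4.3 Fractal dimension

Suppose that $r<1$ and $g\ne0$, so that all $a_n,b_n$ are nonzero. The function $D(1,t)$ decreases continuously from $\infty$ to $0$. Let $s$ be the root of

$$\sum_{n\ge1}\big(|a_n|^s+|b_n|^s\big)=1 .$$

We write $\dim$ for Hausdorff dimension.

**Theorem 4.** *Let $g<\frac12$, $g\ne0$ and $r<1$.*

*(a) Both $\dim J_0$ and $\liminf_{\epsilon\to0}\dim J_\epsilon$ are positive. Both $\dim J_0$ and $\limsup_{\epsilon\to0}\dim J_\epsilon$ are at most $s$.*

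*(b) If $g>0$ and $|\lambda|>2/(g(1-2g))$, then $\dim J_\epsilon\to\dim J_0=s$.*

*(c) Fix $g$ and let $\theta=0$. For all real $\lambda$ with $r<1$, outside a set of Hausdorff dimension zero, $\dim J_\epsilon\to\dim J_0=\min(1,s)$ as $\epsilon\to0$ through real values.*

The set $J_0$ is self-affine with non-invertible maps. Such sets were studied by Käenmäki–Nissinen [17] and Bárány–Körtvélyesi [18]. From [18] we take the idea of reducing to similarities on a line and applying Hochman's theorem. Their theorem assumes that the invertible maps form an irreducible system, which fails here, and it does not concern nonlinear perturbations. Steps 2 and 3 below adapt standard covering and separation arguments [20,21].

*Proof.* Let $\Omega$ be a closed bidisc about $0$ with radius in $(1,1/r)$. By (2), for small $\epsilon$ the four maps $M_S^\epsilon$ are holomorphic contractions of $\Omega$, within $O(\epsilon)$ of $M_S^0$ in the $C^1$ norm. Their attractor is $\overline{O_\epsilon}=J_\epsilon$. In Steps 1–4, "small $\epsilon$" includes $\epsilon=0$.

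**1.** Let $t>s$. By (10) there is $n$ with $\sum_{|\omega|=n}\|\Pi_\omega\|^t<1$. The Lipschitz constant of $M_\omega^\epsilon$ on $\Omega$ is at most $\|\Pi_\omega\|+O(\epsilon)$. Hence $\dim J_\epsilon\le t$ for small $\epsilon$.

**2.** Let $\alpha$ and $\epsilon$ be real, so that $J_\epsilon\subset\mathbb R^2$. Let $t>1$. Choose $\eta\in(0,1-r)$ so small that

$$\vartheta=(r+\eta)^t+3(1+\eta^{-1})\eta^t<1 .$$

Take a subset of $\Omega\cap\mathbb R^2$ of diameter at most $d$. For small $\epsilon$, its image under $M^\epsilon_{\{1,2\}}$ has diameter at most $(r+\eta)d$. Each of its other three images lies in a $d\times\eta d$ rectangle, which is covered by at most $1+\eta^{-1}$ squares of side $\eta d$.

Iteration produces covers of $J_\epsilon$ for which the sum of the $t$th powers of the diameters is $O(\vartheta^n)$. So $\dim J_\epsilon\le t$.

**3.** Consider the similarities

$$f_{n,+}(x)=a_nx+b_n,\qquad f_{n,-}(x)=b_nx+a_n,$$

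which map the closed unit disc $\mathbb D$ into itself. Let $K_m$ be the attractor of those with $n\le m$, and let $0<d<\dim K_m$.

We claim that there are finitely many compositions $f_i$ of these maps, with ratios $\rho_i\in(0,1)$, such that the discs $f_i(\mathbb D)$ are disjoint and $\sum\rho_i^d>1$.

To see this, take the compositions whose ratio first falls below $\delta$. Their ratios are comparable to $\delta$, and their discs cover $K_m$. Choose a maximal disjoint subfamily, with $n(\delta)$ members. The concentric discs of radius $3\delta$ still cover $K_m$. Since $d<\dim K_m$, we have $n(\delta)\delta^d\to\infty$, and the claim follows.

**4.** We show that $\dim J_\epsilon\ge d$ for small $\epsilon$. The exchange $\iota(x,y)=(y,x)$ preserves $J_\epsilon$. Hence the maps

$$h^\epsilon_{n,+}=M^\epsilon_{\{1\}}(M^\epsilon_{\{1,2\}})^{n-1},\qquad h^\epsilon_{n,-}=h^\epsilon_{n,+}\circ\iota$$

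send $J_\epsilon$ into itself. At $\epsilon=0$ their second coordinate is constant, and $h^0_{n,\pm}(x,1)=(f_{n,\pm}(x),1)$.

Let $h_i^\epsilon$ be the compositions corresponding to the $f_i$, and let $\Lambda_\epsilon\subset J_\epsilon$ be their attractor. Then $\Lambda_\epsilon\to\Lambda_0\subset\mathbb D\times\{1\}$ in Hausdorff distance.

Choose $0<\eta<\frac13\min\rho_i$ with $\sum(\rho_i-2\eta)^d>1$. Call two distinct points $(x,y)$, $(x',y')$ a *flat pair* if $|y-y'|\le\eta|x-x'|$. For small $\epsilon$ two facts hold.

- The pieces $h_i^\epsilon(\Lambda_\epsilon)$ are disjoint, and points in different pieces form flat pairs. Indeed their first coordinates stay a fixed distance apart, while their second coordinates tend to $1$.
- Each $h_i^\epsilon$ sends flat pairs to flat pairs, and multiplies their distance by at least $\rho_i-2\eta$. Indeed, by $C^1$ convergence, the new first coordinates differ by at least $(\rho_i-\eta-o(1))|x-x'|$, and the second by $o(1)|x-x'|$.

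Any two distinct points of $\Lambda_\epsilon$ are the images, under one composition, of points in different pieces. So they form a flat pair. The mass distribution principle [20, Proposition 9.7] now gives $\dim\Lambda_\epsilon\ge d$. Therefore

$$\dim J_0\ge\sup_m\dim K_m,\qquad \liminf_{\epsilon\to0}\dim J_\epsilon\ge\sup_m\dim K_m. \tag{11}$$

**5.** The maps $f_{1,+}$ and $f_{1,-}$ have different fixed points, because

$$(a_1-b_1)(1-a_1-b_1)=\beta(1-\alpha)\ne0.$$

High iterates of them therefore have disjoint images, and $\dim K_1>0$. With Step 1 and (11), this proves (a).

**6.** Let $s_m$ be the root of $\sum_{n\le m}(|a_n|^t+|b_n|^t)=1$. Then $s_m\to s$.

In (b) we have $r=|\beta|<g/2$ and $|a_n|\ge|b_n|\ge gr^n$. For $|x|\le r$ it follows that

$$r^{n+1}<(g-r)r^n\le|f_{n,\pm}(x)|\le r^n .$$

Thus the disc $|x|\le r$ is mapped into itself, and its images for different $n$ are disjoint. The two images for the same $n$ have centres at distance $r^n$ and radii adding up to $r^{n+1}$, so they are disjoint too. Hence $\dim K_m=s_m$, and (b) follows from Step 1 and (11).

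**7.** For (c) we use Hochman's theorem [19, §1.4]. Consider finitely many contracting similarities of $\mathbb R$, with nonzero ratios, depending real-analytically on a parameter in a compact interval. Suppose that distinct infinite addresses never code the same point for all parameters. Then, outside a parameter set of dimension zero, the dimension of the attractor is the minimum of $1$ and its similarity dimension.

We take $\alpha$ as the parameter. The point of $K_m$ with a given address is holomorphic in $\alpha$ for $|\alpha|<\min(1,c)$, and vanishes at $\alpha=0$. If the address starts with $(n,\pm)$, this point equals

$$\tfrac12(1\mp c^{-n})\,\alpha^n+O(\alpha^{n+1}).$$

As $c>0$ and $c\ne1$, the leading term determines $(n,\pm)$. After removing a common prefix, we see that distinct addresses give distinct analytic functions.

Apply the theorem for all $m$ on countably many intervals. Outside a set of dimension zero we obtain $\sup_m\dim K_m=\min(1,s)$. Steps 1 and 2, with (11), prove (c). ∎

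## 5. Discussions

One family of matrices, $\{P_SL\}$, controls the transition to the integrable phase. Its joint spectral radius decides both the boundedness of the Julia set and its uniform convergence. Its $p$-radii decide the moments and the convergence of the measure of maximal entropy. The measure converges for every coupling because one inverse branch forgets the past. The set can fail to converge because it also records rare, long passages near a saddle.

Coupling changes the nature of the limit. For $g=0$ and $|\lambda|>1$ the set $J_0$ is countable. For $g\ne0$ and $t\le1$ we have $|a_n|^t+|b_n|^t\ge|\alpha|^{nt}$. The limiting dimension in Theorem 4(c) is therefore at least $\min(1,\log2/\log|\lambda|)$, however weak the coupling is. In particular the decrease of dimension seen numerically in [1] does not continue down to zero.

Some questions remain. Theorem 1 does not decide the borderline $|\kappa|r_p=1$ at fixed $\epsilon$. We have not classified convergence on bounded sets when $r_\infty\ge1$, apart from Theorem 3(d). Nor have we identified the exceptional parameters in Theorem 4(c).

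## Appendix: Proof of Lemma 2

Write $\Phi=\Phi_\epsilon$ and $O=O_\epsilon\subset U$. Since $0$ is fixed, $\Phi^{-1}(O)=O=\Phi(O)$. Let $V$ be the Zariski closure of $O$ in $\mathbb C^N$, and suppose that $d=\dim V<N$.

The map $\Phi:U\to\mathbb C^N$ is finite and surjective between smooth varieties. It is therefore both open and closed in the Zariski topology. Hence

$$\Phi^{-1}(V)=V\cap U,\qquad \Phi(V\cap U)=V.$$

Every irreducible component of $V$ meets $O$. As $\Phi$ preserves dimensions, it permutes the components of dimension $d$.

Take a point of $O$ in such a component. All its high iterates equal $0$. Choosing an iterate divisible by the order of the permutation, we see that the component contains $0$. The origin is not critical. So the critical set $C$ satisfies $\dim(C\cap V)<d$, the intersection being empty if $d=0$.

For each $n$ we can thus choose

$$w\in V\setminus\bigcup_{j=1}^n\Phi^j(C\cap V).$$

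All $2^{Nn}$ preimages of $w$ under $\Phi^n$ are simple and lie in $V$.

Let $h\ne0$ be a polynomial vanishing on $V$. Near $w$, the nonzero polynomial $h_n$ is a product of $2^{Nn}$ holomorphic functions vanishing at $w$. Hence $\deg h_n\ge2^{Nn}$. For large $n$ this contradicts (5).

So $O$ is Zariski dense, and it contains a point $a\notin\mathcal E$. By (F2) the preimages of $a$ equidistribute to $\mu_\epsilon$. They lie in $O$, so $J_\epsilon\subset\overline O$. ∎
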